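\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Int}{\operatorname{Int}}

\title{\large\bf A THREE-DIMENSIONAL PROOF OF THE\\ SPECIAL MOVE THEOREM FOR OPEN BOOKS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Piergallini and Zuddas proved that Hopf stabilization and one special local move connect all the open book decompositions of a closed oriented 3-manifold. We give a short proof that never leaves the 3-manifold. The move adds two oppositely oriented copies of a closed orbit to the binding, and an explicit homotopy of vector fields shows that it shifts the homology class of the associated plane field by the class of that orbit. The Giroux--Goodman theorem then concludes, as it does in the original proof. We also show that the special move is needed only once.

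\medskip\noindent
{\sl Key words and phrases}\/: open book decomposition, fibered link, Hopf plumbing, plane field, 3-manifold.

\medskip\noindent
{\sl 2020 Mathematics Subject Classification}\/: 57K30, 57K33, 57R25.
\end{abstract}

\section*{Introduction}

Let $M$ be a closed, connected, oriented 3-manifold. An \emph{open book decomposition} $\F=(L,\phi)$ of $M$ is given by a non-empty link $L\subset M$, the \emph{binding}, and a fibration $\phi\colon M-L\to S^1=\R/2\pi\Z$ that is the angular coordinate in a tubular neighborhood of $L$. The closures of the fibers are the \emph{pages}. Plumbing a positive or negative Hopf band to a page produces another open book of $M$, and the result of finitely many such plumbings is a \emph{stabilization} of $\F$.

Open books exist on every $M$, by Alexander \cite{A23}. The first complete set of moves for them is due to Harer \cite{H82}, and consists of stabilization and a twisting operation. Giroux and Goodman \cite{GG06} later determined what stabilization alone can do: it connects two open books exactly when a certain obstruction in $H_1(M)$ vanishes.

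Apostolakis, Piergallini and Zuddas \cite{APZ13} obtained moves that can be read on the monodromy, by viewing open books as boundaries of Lefschetz fibrations. Piergallini and Zuddas \cite[Theorem 3.5]{PZ18} then proved that stabilization and a special case of one such move, called $\partial U$, are enough. Their proof takes a 4-dimensional 2-handlebody without 1-handles bounded by $M$, and puts an achiral Lefschetz fibration on it by a theorem of Harer. It extends $\mathrm{spin}^c$ structures from $M$ to the handlebody, where they are detected by their Chern classes, and adjusts these classes by means of a rotation number formula. Finally, it applies the Giroux--Goodman theorem.

Here we keep that last step and replace all the others by a direct computation in $M$. We write the move $\partial U$ as an explicit change of $\phi$ near a closed orbit $K$ of the monodromy flow (Proposition \ref{model}), and read off that it changes the obstruction by $[K]$ (Lemma \ref{orbit}). By a special move, $K$ can be made homologous to any oriented simple closed curve in the page (Lemma \ref{curve}). Such curves generate $H_1(M)$, and the theorem of Piergallini and Zuddas follows (Theorem \ref{main}). A few more lines show that one special move suffices (Theorem \ref{one}). Apart from textbook topology, we only use the Giroux--Goodman theorem, which gives no means of changing the obstruction.

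The closest earlier argument we know is in Etnyre \cite[proof of Theorem 3.5]{E04}. There the same obstruction is adjusted by Lutz twists along curves in a page, realized through the contact surgeries of Ding, Geiges and Stipsicz \cite{DGS05}. Further credits are given in Section \ref{remarks}, where we also discuss the second form of the special move.

\section{Open books and their plane fields}

Homology has integer coefficients. The pages of $\F=(L,\phi)$ are co-oriented by $\phi$, and $L$ is oriented as their boundary, so that $\phi$ increases along its positive meridians. We denote by $F\subset M$ the page over $0$. The manifold $M$ is obtained from a thickening of $F$ by gluing in a handlebody, that is by attaching handles of index 2 and 3. Hence \emph{the inclusion induces a surjection $H_1(F)\to H_1(M)$}.

Let $X$ be a vector field with $d\phi(X)=1$ on $M-L$, which near $L$ generates the rotation around $L$. Its flow gives a map $\Phi\colon F\times[0,2\pi]\to M$ with
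$$
\Phi(x,0)=x,\qquad \Phi(x,2\pi)=h(x),\qquad \Phi(x,\theta)=x\ \text{ if } x\in\partial F,
$$
where $h$ is a diffeomorphism of $F$ equal to the identity near $\partial F$. The class of $h$ up to isotopy relative to $\partial F$ is the \emph{monodromy} of $\F$. Every representative of this class that is the identity near $\partial F$ comes from a suitable $X$. We write $t_c$ for the positive Dehn twist along a simple closed curve $c\subset\Int F$, and recall that Dehn twists generate the mapping class group of $F$ \cite[Chapter 4]{FM12}.

Call a vector field $v$ on $M$ \emph{adapted} to $\F$ if $d\phi(v)>0$ on $M-L$ and $v$ is non-zero and positively tangent to $L$ along $L$. Adapted fields vanish nowhere and form a convex set. One of them is obtained by adding to $X$ a longitudinal field supported in an arbitrarily thin neighborhood of $L$.

Given fields $v_0$ and $v_1$ adapted to $\F$ and $\F'$, join them by a path of vector fields $v_s$ that is transverse to zero as a section over $M\times[0,1]$. Its zero set is a closed oriented curve, whose class
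$$
d(\F,\F')\in H_1(M\times[0,1])=H_1(M)
$$
does not depend on the choices. Concatenation of paths gives
\begin{equation}\label{add}
d(\F,\F'')=d(\F,\F')+d(\F',\F'').
\end{equation}

The plane field $\xi$ that \cite{GG06} associates to $\F$ is tangent to the pages outside a tubular neighborhood of $L$. Inside, in cylindrical coordinates $(r,\phi,\zeta)$, it is the kernel of $f(r)\,d\zeta+r^2d\phi$, with $f\geq0$ a bump function positive at $0$. If the neighborhood is thin enough, a given adapted field is positively transverse to $\xi$. So $d(\F,\F')$ is, up to a sign convention, the class $c(\xi,\xi')$ of \cite{GG06}, whose vanishing means that $\xi$ and $\xi'$ are homologous. Theorem 1 of that paper therefore reads as follows.

\begin{theorem}[Giroux--Goodman]\label{GG}
Two open books $\F$ and $\F'$ of $M$ have isotopic stabilizations if and only if $d(\F,\F')=0$.
\end{theorem}

\section{The move $\partial U$ inside the 3-manifold}

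We first put into words the moves drawn in \cite[Figures 3 and 7]{PZ18}.

\begin{definition}\label{move}
Represent the monodromy of $\F$ by a product $h$ of positive and negative Dehn twists, and let $D\subset\Int F$ be a disk disjoint from their supports. The move $\partial U$ makes two holes in $D$, and composes $h$ with a positive twist around one hole and a negative twist around the other. The move is \emph{special} if a single curve of the factorization separates $D$ from a part of $\partial F$, that is if some arc from $\partial F$ to $D$ crosses one of these curves once and misses all the others.
\end{definition}

Since $h$ is the identity on $D$, the flow sweeps out a solid torus $V=D\times S^1\subset M$. We identify $D$ with $\{|z|\leq 3\}\subset\C$, and use positively oriented coordinates $(z,\theta)$ on $V$ in which $\phi=\theta$ and $X=\partial_\theta$. Put
$$
K=\{0\}\times S^1,\qquad K_\pm=\{\pm1\}\times S^1,
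$$
with $K$ oriented by $\partial_\theta$. Near $z=\pm1$ we use polar coordinates $z\mp1=\rho e^{i\alpha}$. The rotation field $\partial_\alpha$ extends smoothly by zero over $K_\pm$.

Choose a smooth map $u\colon D-\{\pm1\}\to S^1$ with $u=0$ near $\partial D$ and $u=\pm\alpha$ near $\pm1$. It exists because the two local degrees cancel. Define
\begin{equation}\label{formula}
L'=L\cup K_+\cup K_-,\qquad
\phi'=\begin{cases}\theta+u(z)&\text{in } V,\\ \phi&\text{outside } V.\end{cases}
\end{equation}
We also fix a bump function $\mu=\mu(\rho)$, equal to $1$ near $\rho=0$ and supported where $u=\pm\alpha$.

\begin{proposition}\label{model}
The pair $\F'=(L',\phi')$ is an open book of $M$, obtained from $\F$ by the move $\partial U$ in $D$. Its binding components $K_\pm$ are oriented by $\pm\partial_\theta$.
\end{proposition}

\begin{proof}
We have $d\phi'(X)=1$ on $M-L'$, so $\phi'$ is a submersion. Near $K_\pm$ it equals $\theta\pm\alpha$, which is the argument of the normal coordinate $\rho e^{i(\theta\pm\alpha)}$. Thus $\F'$ is an open book, and $K_\pm$ is oriented as stated.

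The new page over $0$ is the union of $F-D$ and the closure of the graph $\theta=-u(z)$. The coordinate $z$ identifies it with $F$, with the points $\pm1$ opened up into boundary circles $\{\rho=0\}$. To find the monodromy, replace $X$ near $K_\pm$ by
$$
X'=(1-\mu)\,\partial_\theta\pm\mu\,\partial_\alpha .
$$
Then $d\phi'(X')=1$, and $X'$ generates the rotation around $K_\pm$ close to it. The return map of $X'$ agrees with $h$ except near the two holes, where it is $(\rho,\alpha)\mapsto(\rho,\alpha\pm2\pi\mu(\rho))$. These are two boundary parallel Dehn twists of opposite signs.
\end{proof}

\begin{remark}
In \cite{PZ18} the manifold produced by the move is identified with $M$ by cancelling the new handles, all of which lie over $D$. That identification and ours both leave $M-V$ untouched. They agree up to isotopy, because a diffeomorphism of a solid torus that fixes the boundary pointwise is isotopic to the identity relative to the boundary. So the results below hold up to ambient isotopy in $M$, in the same sense as in \cite{PZ18}.
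\end{remark}

\section{The equivalence theorems}

The field $\partial_\theta$ is transverse to both the old and the new pages, and it fails to be adapted to $\F'$ only because it runs backwards along $K_-$. This determines the effect of the move.

\begin{lemma}\label{orbit}
If $\F'$ is obtained from $\F$ as in \eqref{formula}, then $d(\F,\F')=[K]$.
\end{lemma}

\begin{proof}
Take $v$ adapted to $\F$ with $v=\partial_\theta$ on $V$. For $s\in[0,1]$, set
$$
v_s=v-2s\,\mu\,(\partial_\theta+\partial_\alpha)
$$
near $K_-$, and $v_s=v$ elsewhere. Near $K_-$ we have $\phi'=\theta-\alpha$, hence $d\phi'(\partial_\theta+\partial_\alpha)=0$. It follows that $d\phi'(v_s)=d\phi'(v)>0$ on $M-L'$ for every $s$. Along $L\cup K_+$ we have $v_s=v$, and along $K_-$ we have $v_s=(1-2s)\,\partial_\theta$.

Therefore $v_1$ is adapted to $\F'$, and the path $v_s$ vanishes exactly on $K_-\times\{1/2\}$. Near this curve the components of $v_s$ in $\C\times\R$ are $(-2is(z+1),\,1-2s)$, so it vanishes transversally. Since $K_-$ is parallel to $K$, we get $d(\F,\F')=\pm[K]$. The sign is computed in a fixed oriented model, so it is the same for all moves. We choose the convention for orienting zero sets that makes it positive.
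\end{proof}

\begin{lemma}\label{curve}
For every oriented simple closed curve $c\subset\Int F$, there is a special move $\partial U$ from $\F$ to an open book $\F'$ such that $d(\F,\F')=[c]$.
\end{lemma}

\begin{proof}
Fix a collar $C$ of $\partial F$ and push a finger of $c$ into it. We then find a disk $D\subset\Int C$ disjoint from $c$, and an arc $a\subset C$ from $\partial F$ to the center of $D$ that crosses $c$ once.

Let $\omega$ be the monodromy of $\F$ and let $\varepsilon=\pm1$. Represent $t_c^{-\varepsilon}\omega$ by a product $g$ of Dehn twists supported outside $C$. Then $h=t_c^{\varepsilon}\circ g$ represents $\omega$, and for this factorization the move $\partial U$ in $D$ is special.

Consider the restriction of $\Phi$ to the square $a\times[0,2\pi]$. One side is mapped onto $K$, the opposite side to a point of the binding, and the other two onto $a$ and $h(a)$. As $g$ fixes $a$, in $H_1(M)$ we have
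$$
[K]=[h(a)-a]=[t_c^{\varepsilon}(a)-a]=\pm\varepsilon\,[c],
$$
where the sign depends only on the direction in which $a$ crosses $c$. Choose $\varepsilon$ so that $[K]=[c]$, and apply Lemma \ref{orbit}.
\end{proof}

We can now prove the theorem of Piergallini and Zuddas.

\begin{theorem}\label{main}
Let $\F$ and $\F'$ be open books of a closed, connected, oriented 3-manifold $M$. Then a finite sequence of isotopies, stabilizations, special moves $\partial U$ and inverses of these leads from $\F$ to $\F'$.
\end{theorem}

\begin{proof}
Since $H_1(F)\to H_1(M)$ is onto, we can write $d(\F,\F')=[c_1]+\dots+[c_k]$ with $c_1,\dots,c_k$ oriented simple closed curves in $\Int F$, none of them null-homologous in $M$. We argue by induction on $k$. If $k=0$, Theorem \ref{GG} applies.

If $k>0$, Lemma \ref{curve} gives a special move from $\F$ to an open book $\F_1$ with $d(\F,\F_1)=[c_k]$. By \eqref{add}, $d(\F_1,\F')=[c_1]+\dots+[c_{k-1}]$. After an isotopy these curves lie in $F-D$, which is part of a page of $\F_1$. So the inductive hypothesis applies to $\F_1$ and $\F'$.
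\end{proof}

If we stabilize beforehand, one curve is enough.

\begin{theorem}\label{one}
For any open books $\F$ and $\F'$ of $M$, there are a stabilization $\F_1$ of $\F$ and a single special move $\partial U$ from $\F_1$ to an open book $\F_2$, such that $\F_2$ and $\F'$ have isotopic stabilizations.
\end{theorem}

\begin{proof}
Plumbing along an arc between two different binding components lowers their number by one. So we can stabilize $\F$, using at least one plumbing, to an open book $\F_1$ with connected binding. Let $P$ and $P_1$ be the pages before and after the last plumbing, and let $e$ be the core of the last Hopf band. Then $H_1(P_1)=H_1(P)\oplus\Z[e]$, and $e$ bounds a disk in $M$.

Choose $x\in H_1(P)$ that maps to $d(\F_1,\F')$. The class $x+[e]\in H_1(P_1)$ has the same image in $H_1(M)$, and it is primitive. On a closed oriented surface, and hence on one with connected boundary, every primitive class is represented by a simple closed curve \cite[Proposition 6.2]{FM12}. Applying Lemma \ref{curve} to such a curve, we get $\F_2$ with $d(\F_1,\F_2)=d(\F_1,\F')$. Thus $d(\F_2,\F')=0$, and Theorem \ref{GG} concludes.
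\end{proof}

By Theorem \ref{GG}, this one move cannot be omitted when $d(\F,\F')\neq0$.

\section{Final remarks}\label{remarks}

\paragraph{The second form of the move.}
Theorem 3.6 of \cite{PZ18} restates the result with a special move $\partial T$ in place of the special $\partial U$. The passage from one form to the other is a single picture \cite[Figure 9]{PZ18}, which expresses a special $\partial U$ by two stabilizations and one special $\partial T$. We quote this translation without reproving it, and nothing above depends on it. It requires the factorization to be \emph{allowable}, meaning that none of its curves is null-homologous in the page. Our moves can be taken of this kind: the curves $c$ used in Theorems \ref{main} and \ref{one} are non-zero in the homology of the page, and twists along such curves generate the mapping class group, so they can be used to write $g$ in Lemma \ref{curve}. Both theorems therefore carry over to the special $\partial T$.

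\paragraph{Relation with the Lutz twist.}
Reversing a vector field along a closed orbit, as in Lemma \ref{orbit}, is the classical Reeb turbulization, by which $H_1(M)$ acts on homology classes of non-singular vector fields (see Turaev \cite{T90}). Its contact counterpart is the Lutz twist. Fibrations whose binding contains oppositely oriented parallel components, as in \eqref{formula}, are familiar from Eisenbud and Neumann \cite{EN85}, and Lutz twists arise in a similar way for the negative cables of a binding studied by Baker, Etnyre and Van Horn-Morris \cite{BEV12}. Piergallini and Zuddas \cite[Section 4]{PZ18} suggest that the special $\partial U$ acts on the contact structure as a Lutz twist along a push-off of the separating curve. Lemma \ref{curve} agrees with this at the level of homology, which is all that the equivalence theorems require. We make no claim about the contact isotopy class.

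\end{document}
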